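\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\dbar}{\bar d}
\newcommand{\xbar}{\bar x}
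\newcommand{\ybar}{\bar y}
\newcommand{\zbar}{\bar z}

\title{Monadic NIP and definability in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete theory $T$ is monadically NIP if and only if each of its models is first-order definable in a colored tree carrying an equivalence relation with at most $|T|$ classes. The proof decomposes a model into a tree of order-congruences over elementary submodels of size at most $|T|$. This also lowers Blumensath's bound on partition width to $2^{|T|}$, which is optimal already in a finite binary language. As an application, we show that the decompositions can be given bounded height, as in a conjecture of Baldwin and Shelah, exactly when no monadic expansion of $T$ codes trees.
\end{abstract}

\maketitle

\section{Introduction}

Linear orders and trees stay tame however their points are colored. They are the basic examples of \emph{monadically NIP} structures, those with no expansion by unary predicates that has the independence property. Anything definable on the points of a colored tree is another example, and one may ask how far this is from a complete list. It is not complete, since it misses the infinite grid. We will see that for countable theories it becomes complete once the tree may also carry an equivalence relation with countably many classes.

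The search for such a structure theorem goes back to Baldwin and Shelah \cite{BS}. They decomposed the models of a monadically stable theory into trees of bounded height, where the pieces above a node form a congruence over a small base. As recorded in \cite[\S 3.1]{BL}, they conjectured that monadically NIP theories have similar decompositions using order-congruences. Shelah \cite{Sh} obtained one step of such a decomposition from finite satisfiability. Blumensath \cite{Bl11} built on this to bound the partition width of structures without coding by $2^{2^{\aleph_0}}$, in a countable language. Structures of bounded partition width are interpretable in trees in infinitary monadic second-order logic \cite{Bl06}.

Braunfeld and Laskowski \cite[Theorem 1.1]{BL} proved that Shelah's one-step decompositions characterize monadic NIP, as do several conditions on finite satisfiability, coding, and indiscernibles. Further characterizations appear in \cite{BLe, BLi}, and forking has recently been analyzed by Chernikov \cite{Ch} and Laskowski \cite{La}. The decomposition of a model $N$ in \cite{BL} leaves pieces that can be as large as $N$, and it is only shown to be an order-congruence over a set of parameters that may lie outside $N$. Our main theorem gives a complete decomposition using only parameters from $N$, and recovers $N$ from it by first-order formulas. The terms are explained in Definitions \ref{def:decomp}, \ref{def:width}, and \ref{def:labels}.

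\begin{theorem}\label{thm:main}
For a complete theory $T$ with infinite models, the following are equivalent.
\begin{enumerate}
\item $T$ is monadically NIP.
\item Every $N\models T$ has a tree decomposition into order-congruences whose bases are elementary submodels of $N$ of size at most $|T|$.
\item Every $N\models T$ is first-order definable in a tree with $|T|$ labels, by formulas that do not depend on $N$.
\item Every $N\models T$ has partition width at most $2^{|T|}$.
\item Some cardinal bounds the partition width of all models of $T$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (5) follows from \cite{Bl11} and \cite{BL}. The new content is that (1) implies (2), (3), and (4). Clause (3) is an infinite counterpart of Colcombet's theorem \cite{Col}, which implies that graph classes of bounded clique-width are first-order interpretable in finitely colored trees. The bound $2^{|T|}$ was known for the cuts of a one-step decomposition \cite[\S 3.1]{BLe}. For countable theories, the cardinals in (3) and (4) are best possible. In particular, Blumensath's bound cannot be lowered to $\aleph_0$, even for atomic types in a finite binary language (Example \ref{ex:reals}).

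Clause (2) gives the decompositions conjectured by Baldwin and Shelah, except that their height is unrestricted. Our second theorem determines when the height can be bounded. It also answers the suggestion in \cite[\S 4.1]{BL} that monadic NIP should correspond to bounded neighborhood-width. See Definitions \ref{def:width} and \ref{def:treeless} for the terms.

\begin{theorem}\label{thm:height}
For a complete theory $T$ with infinite models, the following are equivalent.
\begin{enumerate}
\item No monadic expansion of $T$ codes trees.
\item $T$ is monadically NIP and treeless on singletons.
\item Every $N\models T$ has a decomposition as in Theorem \ref{thm:main}(2) of height at most $|T|^+$, with bases increasing along branches.
\item Every $N\models T$ has neighborhood-width at most $2^{|T|}$.
\item Some cardinal bounds the neighborhood-width of all models of $T$.
\end{enumerate}
\end{theorem}

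Dense meet-trees are monadically NIP \cite{Par} and code trees. So the bounded-height form of the conjecture and the suggestion about neighborhood-width both fail in general. Both hold for the monadically NIP theories that are treeless in the sense of Kaplan, Ramsey, and Simon \cite{KRS}, which include the binary ones.

Section 2 improves the one-step decomposition. Section 3 iterates it, the main point being to find a small base at limit stages. Theorem \ref{thm:main} is completed in Section 4, and Theorem \ref{thm:height} is proved in Section 5.

\subsection{Notation}
We work in a monster model $\C$ of $T$ and put $\kappa=|T|$. Tuples are finite unless stated otherwise, and unbarred letters $a,b,c$ denote singletons. We write $A\perp_M B$ when $\tp(A/MB)$ is finitely satisfiable in the model $M$. An \emph{$M$-coheir} is a global type finitely satisfiable in $M$. In a product $p(x)\otimes q(y)$ of $M$-coheirs, which is again an $M$-coheir, $x$ realizes $p$ over $y$. A \emph{tree} is a partial order $\tle$ with a least element in which the predecessors of each node are well-ordered. Their order type is the \emph{level} of the node, and the \emph{height} of the tree is the least ordinal exceeding all levels.

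\section{Order-congruences over a model}

\subsection{Preliminary facts}

A theory \emph{admits coding} if there are a formula $\phi$ with parameters and singletons $a_i,b_j,c_{i,j}$, for $i,j<\omega$, such that $\phi(a_i,b_j,c_{k,l})$ holds exactly when $(i,j)=(k,l)$.

\begin{fact}[{\cite[Theorem 1.1]{BL}, as corrected}]\label{f:BL}
Each of the following is equivalent to $T$ being monadically NIP.
\begin{enumerate}
\item No monadic expansion of $T$ admits coding.
\item (The f.s.\ dichotomy.) If $B\perp_M A$, then for every $c$, either $B\perp_M Ac$ or $Bc\perp_M A$.
\item $T$ is dp-minimal and has endless indiscernible triviality.
\end{enumerate}
\end{fact}

Here dp-minimality says that of two mutually indiscernible sequences, at least one stays indiscernible over any given singleton. Endless indiscernible triviality says that a sequence without endpoints that is indiscernible over each element of a set $B$ is indiscernible over $B$.

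\begin{definition}
Let $(A_i:i\in I)$ be a linearly ordered family of sets.
\begin{itemize}
\item It is an \emph{$M$-f.s.\ sequence over $C$} if $A_i\perp_M CA_{<i}$ for all $i$.
\item It is an \emph{order-congruence over $D$ relative to $V$} if
\[\abar_1\dots\abar_n\equiv_{DV}\bbar_1\dots\bbar_n\]
whenever $i_1<\dots<i_n$ and $j_1<\dots<j_n$, and for each $k$, $\abar_k$ is from $A_{i_k}$, $\bbar_k$ is from $A_{j_k}$, and $\abar_k\equiv_D\bbar_k$. We omit $V$ when it is empty.
\end{itemize}
A set $C\supseteq M$ is \emph{full} if it realizes every finitary type over $M$.
\end{definition}

\begin{fact}[{\cite[\S 2]{BL}}]\label{f:fs}
The following hold in any theory.
\begin{enumerate}
\item Any set of formulas finitely satisfiable in $M$ extends to an $M$-coheir. An $M$-coheir is determined by its restriction to a full set.
\item If $B\perp_M A$, then tuples from $MA$ with the same type over $M$ have the same type over $MB$. So if $J$ is indiscernible over $MA$ and $B\perp_M AJ$, then $J$ is indiscernible over $MAB$.
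\item An $M$-f.s.\ sequence over a full set $C$ is an order-congruence over $C$.
\item An infinite sequence indiscernible over $E$ is, for some model $M\supseteq E$, a Morley sequence over $M$ of an $M$-coheir.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:nip}
Suppose $T$ is NIP and $M$ is a model.
\begin{enumerate}
\item A formula that belongs to no global $M$-invariant type forks over $M$ \cite[5.22]{Si}, and hence divides over $M$ \cite{CK}.
\item Morley sequences of distinct global $M$-invariant types have distinct types over $M$ \cite[2.36]{Si}.
\end{enumerate}
\end{fact}

We use the one-step decomposition of \cite{Sh, BL} in the following form.

\begin{lemma}\label{l:qo}
Suppose $T$ is monadically NIP, $C\supseteq M$ is full, $X\cap M=\emptyset$, and $X\perp_M C$. For $a,b\in X$, write $a\sqsubseteq b$ if $a\not\perp_M Cb$. Then $\sqsubseteq$ is a quasi-order. In any linear order extending $\sqsubseteq$, its equivalence classes form an $M$-f.s.\ sequence over $C$.
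\end{lemma}

\begin{proof}
Reflexivity holds because $X\cap M=\emptyset$. If $a\perp_M Cc$, the f.s.\ dichotomy gives $a\perp_M Cb$ or $b\perp_M Cc$, which proves transitivity. By \cite[Lemma 3.3(3)]{BL}, $A\perp_M CB$ holds as soon as $a\perp_M Cb$ for all $a\in A$ and $b\in B$. This gives the last sentence.
\end{proof}

\subsection{Removing the full set}

The set $C$ is needed because one type over $M$ can have several coheirs. We choose among them coherently. The argument is the one used by Chernikov and Kaplan to produce strictly invariant extensions \cite{CK}.

\begin{lemma}\label{l:uniform}
Suppose $T$ is NIP and $M$ is a model. One can assign to every possibly infinite tuple $\abar$ an $M$-coheir $\pp_{\abar}\supseteq\tp(\abar/M)$, so that $\pp_{\abar}$ depends only on $\tp(\abar/M)$ and the assignment commutes with passing to subtuples and reindexing.
\end{lemma}

\begin{proof}
Let $\cbar$ enumerate a full set. Let $\Gamma(\xbar)$ consist of $\tp(\cbar/M)$ and all formulas $\psi(\xbar_s,\bbar)\leftrightarrow\psi(\xbar_t,\bbar)$, where $\bbar$ is from $\C$ and $s,t$ are finite sequences of indices with $\cbar_s\equiv_M\cbar_t$.

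A finite part of $\Gamma$ follows from some $\theta(\xbar)\wedge\neg\delta(\xbar,\bbar)$, where $\theta\in\tp(\cbar/M)$ and $\delta(\xbar,\ybar)$ says that one of finitely many such equivalences fails. No global $M$-invariant type contains $\delta(\cbar,\ybar)$, so this formula divides over $M$. Hence there are finitely many realizations $\cbar^1,\dots,\cbar^n$ of $\theta$ such that $\bigwedge_j\delta(\cbar^j,\ybar)$ is inconsistent. As $M\preceq\C$, we may take them in $M$. One of them satisfies $\neg\delta(\xbar,\bbar)$.

So $\Gamma$ extends to an $M$-coheir. For finite $\abar$, let $\pp_{\abar}$ be its restriction to any $\xbar_s$ with $\cbar_s\equiv_M\abar$. By the choice of $\Gamma$, this does not depend on $s$. For infinite tuples, take the union over finite subtuples.
\end{proof}

For each model $M$, fix such an assignment. For $a,c\notin M$, write $a\sim_M c$ if $\pp_{ac}(x,y)$ differs from both $\pp_a(x)\otimes\pp_c(y)$ and $\pp_c(y)\otimes\pp_a(x)$. We will need a consequence of $a\sim_M c$ that does not mention $M$.

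\begin{definition}
We say $a$ is \emph{linked to $c$ over $B$} if there is a $B$-indiscernible sequence $(c_t:t\in\Q)$ with $c_0=c$ that is not indiscernible over $a$. A \emph{witness} for the link is a formula $\psi$ without parameters, together with increasing tuples $s,s'$ from $\Q$, such that $\psi(a,\cbar_s)\wedge\neg\psi(a,\cbar_{s'})$ holds.
\end{definition}

There are only $\kappa$ possible witnesses, whatever the size of $B$.

\begin{proposition}\label{p:step}
Suppose $T$ is monadically NIP, $X\cap M=\emptyset$, and $V\perp_M X$.
\begin{enumerate}
\item $\sim_M$ is an equivalence relation on $X$, and its classes can be ordered to form an order-congruence over $M$ relative to $V$.
\item If $A$ is a class and $a,c\in A$, then $a$ is linked to $c$ over $MV\cup(X\setminus A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a full $C$ such that $X$ realizes $\pp_X|C$. By Fact \ref{f:fs}(1), for $a,c\in X$ we have $a\perp_M Cc$ if and only if $\pp_{ac}=\pp_a\otimes\pp_c$. So the classes of $\sim_M$ are those of Lemma \ref{l:qo}. Ordered as there, they form an order-congruence over $C$. Tuples from $X$ with the same type over $M$ have the same type over $C$ by Lemma \ref{l:uniform}, so this is an order-congruence over $M$. By Fact \ref{f:fs}(2), it is one relative to $V$.

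(2) Let $X^-$ and $X^+$ be the unions of the classes before and after $A$. Then $X$ realizes $\pp_{X^+}\otimes\pp_A\otimes\pp_{X^-}$ over $C$. Inserting further factors $\pp_c$, we find $c_t$ for $t\in\Q\setminus\{0\}$ such that
\[X^-,\quad (c_t:t<0),\quad A,\quad (c_t:t>0),\quad X^+\]
realize their assigned coheirs, each over $C$ and everything before it. Put $c_0=c$ and $J=(c_t:t\in\Q)$. Then $J$ is a Morley sequence of $\pp_c$ over $CX^-$, and so by Fact \ref{f:fs}(2) it is indiscernible over $CX^-X^+$.

If $J$ were indiscernible over $a$, it would be indiscernible over $Ca$ by endless indiscernible triviality. This is impossible, since $c_1\perp_M Ca$ and $c_0\not\perp_M Ca$.

Finally, extend $\tp(V/MX)$ to an $M$-coheir. After moving $J$ by an automorphism over $MX$, we have $V\perp_M XJ$. Then $J$ is indiscernible over $MVX^-X^+$.
\end{proof}

\section{Tree decompositions}

\subsection{Decompositions and widths}

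A \emph{hierarchy} on a set $N$ is a tree of non-empty subsets of $N$, ordered by reverse inclusion, of the following kind. The root is $N$. The children of a node are pairwise disjoint proper subsets of it. The nodes at a limit level are all the non-empty intersections of chains having one node at each earlier level. Note that every non-empty subset of $N$ is contained in a smallest node.

\begin{definition}\label{def:decomp}
A \emph{tree decomposition} of $N\models T$ is a hierarchy on $N$, with a \emph{base} $D_U\subseteq\C$ for each node $U$ and a linear order on the children of $U$, such that
\begin{itemize}
\item the children of $U$ partition $U\setminus D_U$, and
\item they form an order-congruence over $D_U$ relative to $N\setminus U$.
\end{itemize}
We call $U\cap D_U$ the \emph{bag} of $U$. A \emph{$\mu$-decomposition} is a tree decomposition whose bases have size at most $\mu$.
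\end{definition}

The bags partition $N$. Even when the bases are elementary submodels, the nodes and bags are just subsets of $N$. We do not ask that the union of $D_U$ with a child be a model.

\begin{definition}\label{def:width}
For $U\subseteq N$, the \emph{width} $w(U)$ is the number of complete types over $N\setminus U$ realized by tuples from $U$.
\begin{itemize}
\item A \emph{partition refinement} is a hierarchy in which each node with more than one element is the union of its two children. We say $N$ has \emph{partition width} at most $\mu$ if it has a partition refinement whose nodes have width at most $\mu$.
\item We say $N$ has \emph{neighborhood-width} at most $\mu$ if it has a linear order whose final segments have width at most $\mu$.
\end{itemize}
\end{definition}

The corresponding notions in \cite{Bl06, Gur} count only atomic types, so our upper bounds apply to them too.

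\begin{lemma}\label{l:width}
Let $U$ be a node in a $\mu$-decomposition of $N$, where $\mu\ge\kappa$. Then $w(W)\le2^\mu$ whenever $W$ is $U$, a subset of its bag, or the union of a convex set of its children. Consequently, $N$ has partition width at most $2^\mu$.
\end{lemma}

\begin{proof}
This is clear for subsets of the bag. A tuple from a convex union $W$ splits into subtuples lying in an increasing sequence of children. By order-congruence, its type over $D_U\cup(N\setminus W)$ is determined by the pattern of this splitting and the types of the subtuples over $D_U$. There are at most $2^\mu$ possibilities. For a tuple from $U$, record in addition its entries in the bag.

To get a partition refinement, split each $U$ into its bag and the remainder, when both are non-empty. Split subsets of a bag arbitrarily, and split a convex union of several children into two convex unions. All nodes obtained, including those at limit levels, have one of the three forms.
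\end{proof}

\subsection{Narrow sets}

To iterate Proposition \ref{p:step} inside $U$, we need a small model $M$ with $N\setminus U\perp_M U$. After many steps, the union of the earlier bases is too large. The following condition lets us choose a new base.

\begin{definition}
A \emph{triangular sequence} for $U\subseteq N$ consists of tuples $\abar_\xi$ from $U$ and $\bbar_\xi$ from $N\setminus U$, for $\xi<\kappa^+$, such that for a single formula $\phi$ without parameters,
\[\models\phi(\abar_\xi,\bbar_\xi)\quad\text{and}\quad\models\neg\phi(\abar_\xi,\bbar_\zeta)\text{ for all }\zeta<\xi.\]
We call $U$ \emph{narrow} if it has no triangular sequence.
\end{definition}

Singletons and $N$ itself are narrow.

\begin{lemma}\label{l:base}
If $U\subseteq N$ is narrow, then each subset of $N$ of size at most $\kappa$ lies in some $M\preceq N$ with $|M|\le\kappa$ and $N\setminus U\perp_M U$.
\end{lemma}

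\begin{proof}
Put $V=N\setminus U$, and consider a formula $\phi(\xbar,\ybar,\dbar)$ with $\dbar$ from $V$. There is $D\subseteq V$ of size at most $\kappa$ such that, for all $\abar$ from $U$, if $\phi(\abar,\ybar,\dbar)$ has a solution in $V$ then it has one in $D$. Otherwise we could recursively choose a triangular sequence $(\abar_\xi,\bbar_\xi\dbar)$.

By closing off in $\omega$ steps, find $M\preceq N$ of size at most $\kappa$ that contains the given set, and contains such a $D$ for each $\phi$ and each $\dbar$ from $M\cap V$. Every formula in $\tp(V/MU)$ has the form $\phi(\abar,\ybar,\dbar)$ with $\abar$ from $U$ and $\dbar$ from $M\cap V$, and so is satisfied in $M$.
\end{proof}

\begin{proposition}\label{p:limit}
Suppose $T$ is monadically NIP. Let $(U_\alpha:\alpha<\delta)$, with $\delta>0$, be a decreasing chain of subsets of $N$ with non-empty intersection $U$. Suppose that for each $\alpha$ and all $a,c\in U_\alpha$, $a$ is linked to $c$ over $N\setminus U_\alpha$. Then $U$ is narrow.
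\end{proposition}

\begin{proof}
Suppose $(\abar_\xi,\bbar_\xi:\xi<\kappa^+)$ is triangular for $U$ via $\phi$, and fix $c\in U$. For each $\xi$ and $\alpha$, choose a list $\chi(\xi,\alpha)$ of witnesses that the entries of $\abar_\xi$ are linked to $c$ over $N\setminus U_\alpha$. There are at most $\kappa$ lists.

\begin{claim*}
There are $S\subseteq\kappa^+$ of order type $\omega$ and a list $\chi$ such that, for each $\xi\in S$, the entries of $\abar_\xi$ are linked to $c$ over $\{\bbar_\zeta:\zeta\in S\}$ with witnesses $\chi$.
\end{claim*}

\begin{claimproof}
If $\mathrm{cf}(\delta)\le\kappa$, then one set $N\setminus U_\alpha$ contains $\bbar_\xi$ for $\kappa^+$ many $\xi$. Choose $S$ among these so that $\chi(\xi,\alpha)$ is constant.

If $\mathrm{cf}(\delta)>\kappa$, then for each $\xi$ some list occurs as $\chi(\xi,\alpha)$ for cofinally many $\alpha$. Choose $S$ so that this list is the same for all $\xi\in S$. This suffices, as $\{\bbar_\zeta:\zeta\in S\}$ lies in $N\setminus U_\alpha$ for all large $\alpha$.
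\end{claimproof}

For $\xi\in S$, let $J^1_\xi,\dots,J^m_\xi$ be the sequences giving these links. By Ramsey and compactness, replace $(\abar_\xi\bbar_\xi J^1_\xi\dots J^m_\xi:\xi\in S)$ by a $\Q$-indexed sequence that is indiscernible over $c$ and realizes its EM-type over $c$. Put $K=(\bbar_\xi:\xi\in\Q)$. The triangular pattern persists, and each $J^l_\xi$ is still indiscernible over $K$ and passes through $c$. Because the witnesses were constant, $J^l_\xi$ is still not indiscernible over the $l$-th entry of $\abar_\xi$.

The formula $\phi$ shows that $K$ is not indiscernible over $\abar_0$. By endless indiscernible triviality, it is not indiscernible over some entry $a$ of $\abar_0$. Let $J$ be the corresponding sequence $J^l_0$. Every term of $J$ has the same type over $K$ as $c$, so $K$ is indiscernible over every term of $J$, and hence over $J$. Thus $J$ and $K$ are mutually indiscernible, and neither is indiscernible over $a$. This contradicts dp-minimality.
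\end{proof}

The last sentence of the next proposition is only needed in Section 5.

\begin{proposition}\label{p:decomp}
If $T$ is monadically NIP, then every $N\models T$ has a $\kappa$-decomposition with narrow nodes and with bases $M_U\preceq N$. We may further arrange that
\begin{enumerate}
\item $M_U$ meets $U$ when $U$ is at a successor level;
\item the bases increase along branches at levels below $\kappa^+$;
\item if $U$ is at a limit level below $\kappa^+$, and $M_U^-$ is the union of the bases of its predecessors, then each child of $U$ lies in a single $\sim_{M_U^-}$-class.
\end{enumerate}
\end{proposition}

\begin{proof}
We build the hierarchy by recursion. Given a narrow node $U$, we choose $M_U\preceq N$ of size at most $\kappa$ with $N\setminus U\perp_{M_U}U$. Its children are the $\sim_{M_U}$-classes of $U\setminus M_U$, ordered as in Proposition \ref{p:step}(1).

Ordinarily we get $M_U$ from Lemma \ref{l:base}, requiring that it meet $U$ and, at levels below $\kappa^+$, that it contain the earlier bases on the branch. There is one exception. If $U$ is at a limit level below $\kappa^+$ and meets several $\sim_{M_U^-}$-classes, we take $M_U=M_U^-$. Here $N\setminus U\perp_{M_U^-}U$, since any formula in this type is already satisfied in the base of a predecessor. In both cases the children are proper subsets of $U$.

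By Proposition \ref{p:step}(2), any two elements of a node $A$ at a successor level are linked over $N\setminus A$. Every node other than the root is the intersection of a chain of such nodes, and so is narrow by Proposition \ref{p:limit}. Thus the recursion can be continued, and (1)--(3) hold by construction.
\end{proof}

\section{The main theorem}

In Theorem \ref{thm:main}, Proposition \ref{p:decomp} gives $(1)\Ra(2)$, Lemma \ref{l:width} gives $(2)\Ra(4)$, and $(4)\Ra(5)$ is trivial. We prove $(1)\Ra(3)$ in the first subsection and $(3)\Ra(5)\Ra(1)$ in the second.

\begin{definition}\label{def:labels}
A \emph{tree with $\mu$ labels} is a structure consisting of a tree order, unary predicates, and one equivalence relation with at most $\mu$ classes. A structure $N$ is \emph{definable} in it if the universe of $N$ can be identified with a set of nodes so that each $\emptyset$-definable relation of $N$ becomes $\emptyset$-definable in the tree.
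\end{definition}

\subsection{From decompositions to definability in trees}

We first note that $\kappa$ labels can store $2^\kappa$ pieces of information at each node. Put $\Lambda=\mathcal P(\kappa)$. A \emph{table} on a tree $\TT$ is a relation $R\subseteq\TT\times\Lambda^n$ for some finite $n$.

\begin{lemma}\label{l:tables}
Let $\TT$ be a tree with a linear order on the children of each node and with at most $\kappa$ tables. There is a tree $\TT'\supseteq\TT$ with $\kappa$ labels in which we can define every relation on $\TT$ that is $\emptyset$-definable in the two-sorted structure $(\TT,\Lambda)$. The translation of formulas depends only on the signature.
\end{lemma}

\begin{proof}
Mark the nodes of $\TT$ by a predicate. Between a node and its children, insert a partition refinement of the set of children into convex sets, and mark the left part of each split. This makes the order on children definable.

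For each row $(\eta,s_1,\dots,s_n)$ of a table $R$, give $\eta$ a new child, marked by a predicate for $R$. Give this node $n$ children, marked $1,\dots,n$. Give the $k$-th of these one child for each $\gamma\in s_k$, and put that child in the $\gamma$-th equivalence class. All other nodes form one further class.

The nodes marked by integers now represent elements of $\Lambda$. Two represent the same element exactly when their children meet the same classes, which is a first-order condition. By including the table $\TT\times\Lambda$ we ensure that every element is represented. So $\Lambda$ and the tables are interpreted in $\TT'$.
\end{proof}

Now let $T$ be monadically NIP and fix a decomposition of $N$ from Proposition \ref{p:decomp}. For each $a$ in the bag of a node, add a new leaf $[a]$ as a child of that node, with associated set $\{a\}$. Place these leaves before the other children. Call the resulting tree $\TT$. For $\eta\in\TT$, write $U_\eta$ for its set, $V_\eta$ for $N\setminus U_\eta$, and $M_\eta$ for its base if $\eta$ is not a leaf. Each $U_\eta$ is narrow. The children of $\eta$ now partition $U_\eta$, and they still form an order-congruence over $M_\eta$ relative to $V_\eta$, because the bag lies in $M_\eta$.

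Let $S_\eta$ be the set of types over $V_\eta$ of tuples from $U_\eta$. By Lemma \ref{l:width}, $|S_\eta|\le2^\kappa$. For $\eta\tle\nu$, let $\rho_{\eta\nu}\colon S_\nu\to S_\eta$ be the restriction map. We must define these maps, although $\nu$ may have too many predecessors for a table to list them all. We will list a few and recover the rest. The device of keeping the oldest name for an object and reusing the other names is borrowed from Safra's determinization of automata \cite{Sa}.

For $\alpha\tle\nu$, let $E^\nu_\alpha$ be the relation $\equiv_{V_\alpha}$ on tuples from $U_\nu$. Say $\alpha$ is \emph{active at $\nu$} if $E^\nu_\alpha\ne E^\nu_\beta$ for all $\beta\tl\alpha$. In this case, $\alpha$ is active at every node of the interval $[\alpha,\nu]$.

\begin{lemma}\label{l:active}
At most $\kappa$ nodes are active at $\nu$.
\end{lemma}

\begin{proof}
Suppose $(\alpha_i:i<\kappa^+)$ is an increasing sequence of active nodes. For each $i$, choose $\abar_i\equiv_{V_{\alpha_i}}\abar'_i$ from $U_\nu$, a tuple $\bbar_i$ from $V_{\alpha_{i+1}}$, and $\phi_i$ with $\models\phi_i(\abar_i,\bbar_i)\wedge\neg\phi_i(\abar'_i,\bbar_i)$. Restricted to $\kappa^+$ indices with the same $\phi_i$, the sequence $(\abar_i\abar'_i,\bbar_i)$ is triangular for $U_\nu$.
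\end{proof}

So we may recursively choose a \emph{tag} $\tau(\nu)<\kappa^+$ different from the tags of all $\alpha\tl\nu$ that are active at $\nu$. Say $\nu$ \emph{sees} $\alpha$ if $\alpha\tle\nu$ and no node strictly between them has tag $\tau(\alpha)$. The following are immediate.
\begin{itemize}
\item The strict predecessors seen by $\nu$ have distinct tags.
\item If $\nu$ sees $\alpha$, then so does every node of $[\alpha,\nu]$.
\item If $\alpha$ is active at every node of $[\alpha,\nu)$, then $\nu$ sees $\alpha$.
\end{itemize}

\begin{lemma}\label{l:restrict}
Let $\eta\tle\nu$, $p\in S_\nu$, and $q\in S_\eta$. Then $\rho_{\eta\nu}(p)=q$ if and only if
\begin{enumerate}
\item[(a)] $\rho_{\alpha\nu}(p)=\rho_{\alpha\eta}(q)$ whenever $\alpha\tle\eta$ and $\nu$ sees $\alpha$; and
\item[(b)] $\rho_{\alpha\eta}(q)$ is in the range of $\rho_{\alpha\xi}$ whenever $\alpha\tle\eta\tle\xi\tle\nu$ and $\xi$ sees $\alpha$.
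\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are clearly necessary, so assume they hold. For $\zeta\in[\eta,\nu]$, let $\alpha(\zeta)\tle\eta$ be least with $E^\zeta_{\alpha(\zeta)}=E^\zeta_\eta$. Then $\alpha(\zeta)$ is active at $\zeta$, and $\alpha(\zeta)$ weakly decreases as $\zeta$ increases.

We first show that $q$ is realized in $U_\nu$. If not, let $\xi\in(\eta,\nu]$ be least such that $q$ is not realized in $U_\xi$. By well-foundedness, $\alpha(\zeta)$ has a constant value $\alpha$ on a non-empty final segment $[\zeta_0,\xi)$ of $[\eta,\xi)$. So $\alpha$ is active throughout $[\alpha,\xi)$, and $\xi$ sees $\alpha$. By (b), some $\abar$ from $U_\xi$ realizes $q|V_\alpha$. Let $\abar'$ from $U_{\zeta_0}$ realize $q$. Both tuples lie in $U_{\zeta_0}$ and they agree over $V_\alpha$, so they agree over $V_\eta$. Thus $\abar$ realizes $q$, contrary to the choice of $\xi$.

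Now take realizations of $p$ and $q$ in $U_\nu$. Since $\nu$ sees $\alpha(\nu)$, they agree over $V_{\alpha(\nu)}$ by (a). Hence they agree over $V_\eta$.
\end{proof}

\begin{proposition}\label{p:define}
If $T$ is monadically NIP, then every $N\models T$ is definable in a tree with $\kappa$ labels, by formulas independent of $N$.
\end{proposition}

\begin{proof}
Identify $a\in N$ with the leaf $[a]$. Identify $\kappa^+$, each $S_\eta$, and the set of finitary types over each $M_\eta$ with subsets of $\Lambda$. We use tables with the following rows.
\begin{enumerate}
\item $(\eta,\tau(\eta))$, and in a second table, $(\eta,p)$ for $p\in S_\eta$.
\item $(\nu,\tau(\alpha),p,\rho_{\alpha\nu}(p))$, where $p\in S_\nu$ and $\nu$ sees $\alpha\tl\nu$.
\item For each $n$, the rows $([a],p)$, where $p\in S_{[a]}$ is the type of the constant $n$-tuple $a\dots a$.
\item $(\nu,\tp(\abar/V_\nu),\tp(\abar/M_\eta))$, where $\nu$ is a child of $\eta$ and $\abar$ is from $U_\nu$.
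\item For each ordered partition of $\{1,\dots,n\}$ into $m\ge2$ parts, the rows
\[(\eta,\tp(\abar_1/M_\eta),\dots,\tp(\abar_m/M_\eta),\tp(\abar/V_\eta)),\]
where the corresponding subtuples $\abar_1,\dots,\abar_m$ of the $n$-tuple $\abar$ lie in a strictly increasing sequence of children of $\eta$.
\item For each formula $\phi$, the rows $(\eta,p)$, where $\eta$ is the root and $\phi\in p\in S_\eta$.
\end{enumerate}
In (4) the last entry is determined by the others, because either $M_\eta\subseteq V_\nu$ or $U_\nu$ is a singleton. The same holds in (5) by order-congruence.

By (1) and (2), we can define the relation `$\nu$ sees $\alpha$', and also $\rho_{\alpha\nu}$ when $\nu$ sees $\alpha$. These are the only maps occurring in conditions (a) and (b) of Lemma \ref{l:restrict}. So the relation $\rho_{\eta\nu}(p)=q$ is definable for all $\eta\tle\nu$.

We show by induction on the length of $\abar$ that the relation `$\abar$ is from $U_\eta$ and $\tp(\abar/V_\eta)=q$' is definable. Let $\nu$ be the meet of the leaves in $\abar$. If $\nu$ is a leaf, then $\tp(\abar/V_\nu)$ is given by (3). Otherwise $\abar$ splits into shorter tuples lying in distinct children of $\nu$, and $\tp(\abar/V_\nu)$ is given by induction, (4), and (5). Finally, $\abar$ is from $U_\eta$ exactly when $\eta\tle\nu$, and then we apply $\rho_{\eta\nu}$.

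Taking $\eta$ to be the root and using (6), we define $\phi(\abar)$. Lemma \ref{l:tables} finishes the proof.
\end{proof}

\subsection{If partition width is bounded, then $T$ is monadically NIP}

The results of this subsection are essentially contained in \cite{Bl06, Bl11}. We give short proofs for our definitions.

\begin{fact}[{\cite[Lemmas 4.6 and 4.7]{BL}}]\label{f:count}
Let $U\subseteq N$ and let $\mu$ be infinite. If tuples from $U$ realize at most $\mu$ quantifier-free types over $N\setminus U$, then $w(U)\le\beth_{\omega+1}(\mu)$. If $w(U)\le\mu$, then $U$ has width at most $\beth_{\omega+1}(\mu)$ in any expansion of $N$ by finitely many unary predicates.
\end{fact}

\begin{lemma}
If $N\models T$ is definable in a tree with $\mu\ge\kappa$ labels, then $N$ has partition width at most $\beth_{\omega+1}(2^\mu)$.
\end{lemma}

\begin{proof}
Discard the unused unary predicates and add one for each equivalence class. Call a non-empty, upward closed set $W$ of nodes \emph{uniform} if each node outside $W$ is either below all of $W$ or incomparable with all of $W$. The quantifier-free type of a tuple from such a $W$ determines its quantifier-free type over the complement. So $W$ has width at most $\beth_{\omega+1}(2^\mu)$ in the tree.

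Non-empty intersections of chains of uniform sets are uniform. If a uniform set has a least element, split off that element. Otherwise, split off the cone at one of its minimal elements. This gives a partition refinement of the tree by singletons and uniform sets. Their non-empty traces on $N$ form the required partition refinement.
\end{proof}

\begin{lemma}
If some cardinal bounds the partition width of all models of $T$, then $T$ is monadically NIP.
\end{lemma}

\begin{proof}
By Fact \ref{f:count}, some infinite $\mu$ bounds the partition width of all expansions of models of $T$ by finitely many unary predicates. Put $\lambda=\mu^{++}$. If $T$ is not monadically NIP, then one such expansion contains a coding configuration $a_i,b_j,c_{i,j}$, for $i,j<\lambda$, with its three sets and its parameters named by predicates. The maps $c_{i,j}\mapsto a_i$ and $c_{i,j}\mapsto b_j$ are then definable. Fix a partition refinement of width at most $\mu$. For a node $U$, put $I=\{i:a_i\in U\}$ and $J=\{j:b_j\in U\}$.

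At most $\mu$ indices $i\in I$ have some $c_{i,j}\notin U$, since the corresponding $a_i$ have distinct types over the complement of $U$. Similarly, at most $\mu$ indices $j\notin J$ have some $c_{i,j}\in U$, since such $c_{i,j}$ have distinct types for distinct $j$. So $I$ and $\lambda\setminus J$ cannot both have size greater than $\mu$. By symmetry, neither can $J$ and $\lambda\setminus I$.

Call $U$ \emph{large} if $|I|=\lambda$. By the above, a large node omits at most $\mu$ of the $a_i$. The root is large, and a large node has a large child. The intersection of a chain of large nodes omits at most $\mu^+$ of the $a_i$, and so is large. Thus there are nodes at every ordinal level, which is absurd.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The proof also shows that (2) and (3) remain equivalent to (1) when $|T|$ is replaced by any larger cardinal.

\subsection{The bounds are optimal}

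\begin{example}\label{ex:reals}
Let $N$ be $(\R,<)$ with the binary relations $y=x+1$ and $y=x+\sqrt2$. Put $G=\Z+\Z\sqrt2$. The theory of $N$ is o-minimal, and hence dp-minimal. It eliminates quantifiers once the translations by $G$ are named, so types are determined by $2$-types. This gives endless indiscernible triviality, so the theory is monadically NIP.

We claim that $N$ has partition width $2^{\aleph_0}$, even if only atomic $1$-types are counted. Suppose that $\aleph_0\le\mu<2^{\aleph_0}$ and that every node $U$ of some partition refinement realizes at most $\mu$ such types over its complement. If $x\in U$ and one of $x\pm1$, $x\pm\sqrt2$ is outside $U$, then $x$ is the only realization of its type. So at most $\mu$ cosets of $G$ meet both $U$ and its complement. If $|U|>\mu$, then the complement of $U$ is not dense, as otherwise all elements of $U$ would have distinct types. In this case the complement contains no coset, and so has size at most $\mu$.

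It follows that the nodes of size greater than $\mu$ form a chain with no last element, whose intersection has size at most $\mu$. The union of their complements therefore has size $2^{\aleph_0}$ and contains a coset. The first property shows that the chain has uncountable cofinality. But then the countable coset lies in one of the complements, a contradiction.

A structure in a finite language that is definable in a finitely colored tree has finite partition width in the atomic sense \cite{Bl06}. So finitely many labels do not suffice for $N$ in Theorem \ref{thm:main}(3).
\end{example}

\section{Decompositions of bounded height}

The \emph{shape} of a tuple from $\omega^\omega$ is its quantifier-free type in $(\omega^{\le\omega},\tle,\wedge,<_{lex})$. We view the shape of an increasing tuple as the finite ordered tree that it spans. A \emph{cone} of $\omega^\omega$ is the set of extensions of a finite sequence. A family $(a_\eta:\eta\in\omega^\omega)$ is \emph{tree-indiscernible over $E$} if the type over $E$ of a tuple from it depends only on the shape of the indices.

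\begin{definition}\label{def:treeless}
\leavevmode
\begin{itemize}
\item A theory \emph{codes trees} if there are singletons $(a_\eta:\eta\in2^{<\omega})$ and a formula $\phi$ with parameters such that $\phi(a_\eta,a_\nu)$ holds exactly when $\eta\tle\nu$. By compactness, $2^{<\omega}$ can then be replaced by any tree.
\item A theory is \emph{treeless on singletons} if, for every $E$, each family of singletons that is tree-indiscernible over $E$ is an $E$-indiscernible sequence in the lexicographic order.
\end{itemize}
\end{definition}

The second condition is a special case of the treelessness of \cite{KRS}.

\begin{fact}[{\cite[Corollary 3.10]{KRS}}]\label{f:model}
Given $(a_\eta:\eta\in\omega^\omega)$ and $E$, there is a family that is tree-indiscernible over $E$ and has the following property. Any formula over $E$ that holds of all tuples of a given shape in the old family holds of the tuples of that shape in the new one.
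\end{fact}

The three subsections below prove $(1)\Ra(2)$, $(2)\Ra(3)$, and the remaining implications of Theorem \ref{thm:height}.

\subsection{From tree-indiscernibles to coding trees}

Given a coding configuration and any $R\subseteq\omega^2$, we can define $R$ on the $a_i$ after naming $\{b_j:j<\omega\}$, $\{c_{j,j}:j<\omega\}$, and $\{c_{i,j}:(i,j)\in R\}$. So (1) implies monadic NIP, and $(1)\Ra(2)$ follows from the next lemma.

\begin{lemma}
If $T$ is not treeless on singletons, then some monadic expansion of $T$ codes trees.
\end{lemma}

\begin{proof}
Let $(a_\eta)$ and $E$ be a counterexample. The $a_\eta$ are distinct, since otherwise they would all be equal, and we identify $a_\eta$ with $\eta$. For a cone $Z$, put $E_Z=E\cup\{a_\eta:\eta\notin Z\}$, and note that $Z$ is tree-indiscernible over $E_Z$. Choose $n$ least such that, for some cone $Z$, the increasing $n$-tuples from $Z$ do not all have the same type over $E_Z$. Fix this $Z$.

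Consider the increasing $n$-tuples from $Z$ whose last entry is outside the least cone containing the others. These all have the same type over $E_Z$. Indeed, any two of their shapes can be realized with the same last entry and with the other entries in a subcone to its left, and then the minimality of $n$ applies. So some formula $\phi(\xbar,y)$ over $E_Z$ fails on all these tuples, but holds on the increasing $n$-tuples of some other shape $L$. Symmetrically, some $\psi(y,\zbar)$ fails when the first entry is outside the least cone containing the others, but holds on some shape $R$.

For a finite ordered tree $t$, let $L[t]$ be the result of substituting $t$ for the last leaf of $L$, and $R[t]$ the result of substituting $t$ for the first leaf of $R$. Suppose $L[t]$ is the full subtree at a node of a finite tree embedded in $Z$, and $\xbar$ lists the $n-1$ remaining leaves of $L$. Then $\phi(\xbar,y)$ holds for $y$ in $t$ and fails for $y$ to the right of $L[t]$. The symmetric statement holds for $R$ and $\psi$.

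Fix $h<\omega$. For $v\in2^{\le h}$, define by downward recursion
\[t_v=L^v_0[R^v_0[L^v_1[R^v_1[L^v_2[s_v]]]]].\]
Here the $L^v_i$ and $R^v_i$ are copies of $L$ and $R$. The tree $s_v$ is a single leaf if $v\in2^h$, and otherwise is a root with the subtrees $t_{v0}$ and $t_{v1}$. We also write $L^v_i$ and $R^v_i$ for the tuples of remaining leaves of these copies, and say that these leaves \emph{belong to $v$}. From left to right, the leaves of $t_v$ are $L^v_0,L^v_1,L^v_2$, those of $s_v$, and then $R^v_1,R^v_0$. Embed $t_\emptyset$ in $Z$, and add a unary predicate for each of the $5(n-1)$ positions of a leaf in these tuples. We make four observations.

(i) Two leaves of kinds $L_1$ or $L_2$ belong to the same $v$ if and only if they satisfy the same formulas $\psi(y,\zbar)$, as $\zbar$ ranges over tuples of $R_0$-leaves. If they belong to the same $v$, then they have the same shape over the set of all $R_0$-leaves. If $x<x'$ belong to $v\ne v'$, then $x$ is to the left of $t_{v'}$, so $\psi(y,R_0^{v'})$ distinguishes them.

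(ii) Symmetrically, two $R_1$-leaves belong to the same $v$ if and only if they satisfy the same formulas $\phi(\xbar,y)$, as $\xbar$ ranges over tuples of $L_0$-leaves.

(iii) An $R_1$-leaf $z$ belongs to $v$ if and only if $\phi(L^v_1,z)\wedge\neg\phi(L^v_2,z)$. This formula holds when $z$ belongs to $v$. If $z$ is in $s_v$, then both instances of $\phi$ hold. If $z$ is outside $t_v$, then $L^v_1z$ and $L^v_2z$ have the same shape.

(iv) If $y$ belongs to $v'\ne v$, then $v\tl v'$ if and only if $\phi(L^v_1,y)\wedge\psi(y,R^v_1)$.

Represent $v$ by the first leaf of $L^v_1$. By (i)--(iii), the tuples $L^v_1$ and $R^v_1$ are definable from this leaf. By (iv), the order of $2^{\le h}$ is definable on the representatives. The defining formula does not depend on $h$, so we finish by compactness.
\end{proof}

\subsection{Bounding the height}

Let $\theta$ be a formula with parameters in $n$ pairs of variables. A sequence of pairs $(a_t,c_t)$ is \emph{$\theta$-tight} if $\theta$ holds of each of its increasing $n$-tuples, while for all $t_1<u_1<\dots<t_n<u_n$ it fails of both $(a_{u_k},c_{t_k})_{k\le n}$ and $(a_{t_k},c_{u_k})_{k\le n}$. Tightness passes to subsequences.

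\begin{lemma}\label{l:tight}
Suppose $T$ is monadically NIP.
\begin{enumerate}
\item If $a\sim_M c$, then Morley sequences of $\pp_{ac}$ over $M$ are $\theta$-tight for some $\theta$ over $M$.
\item Let $K=(a_{t,s}:(t,s)\in\omega\times2)$, ordered lexicographically, be indiscernible over the parameters of $\theta$. Then there is no $(c_t:t<\omega)$ such that $(a_{t,s},c_t)_{t<\omega}$ is $\theta$-tight for both values of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two interleavings of a Morley sequence of $\pp_{ac}$ are Morley sequences of $\pp_a\otimes\pp_c$ and $\pp_c\otimes\pp_a$. Apply Fact \ref{f:nip}(2).

(2) Suppose such $c_t$ exist, and put $X=K\cup\{c_t:t<\omega\}$. By tightness, $K$ is not constant. Choose $M$ containing the parameters of $\theta$ so that $K$ is a Morley sequence over $M$ of an $M$-coheir $q$. Since $M$ is a model, the global type $q^{(\omega)}$ in the variables of $K$, together with $\tp(X/M)$, is finitely satisfiable in $M$. So there is a full $C$ such that $X\perp_M C$ and $K$ is a Morley sequence of $q$ over $C$.

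Apply Lemma \ref{l:qo} to $X\setminus M$. No term of $K$ is $\sqsubseteq$ an earlier term. So the terms lie in distinct classes, and $\sqsubseteq$ has a linear extension in which $K$ is increasing. Adding $X\cap M$ as a first part, we get an order-congruence over $C$ that partitions $X$. Let $\pi(x)$ be the index of the part containing $x$.

By Ramsey's theorem, we may assume that the order type of the $\pi$-values of $a_{t,0}a_{t,1}c_ta_{u,0}a_{u,1}c_u$ is the same for all $t<u$. Choose $s$ with $\pi(a_{t,s})\ne\pi(c_t)$, and write $a_t$ for $a_{t,s}$. As the $\pi(a_u)$ are distinct, we have $\pi(a_u)\ne\pi(c_t)$ for all $t,u$. Take $t_1<u_1<\dots<t_n<u_n$.

If $\pi(c_t)<\pi(a_t)$, then the $\pi$-values of $(a_{t_k},c_{t_k})_k$ and $(a_{u_k},c_{t_k})_k$ have the same order type. All the $a_t$ have the same type over $C$, so these two tuples have the same type over $C$ by order-congruence. This contradicts tightness. If $\pi(c_t)>\pi(a_t)$, compare $(a_{u_k},c_{u_k})_k$ with $(a_{t_k},c_{u_k})_k$ instead.
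\end{proof}

\begin{proposition}
If $T$ is monadically NIP and treeless on singletons, then the decompositions of Proposition \ref{p:decomp} have height at most $\kappa^+$.
\end{proposition}

\begin{proof}
Suppose $a$ lies in a node at level $\kappa^+$. Let $U_\alpha$ be the predecessor at level $\alpha$, and write $M^-_\alpha$ for $M^-_{U_\alpha}$. For each limit $\alpha<\kappa^+$, choose $c_\alpha$ in the bag of $U_{\alpha+1}$. Then $a\sim_{M^-_\alpha}c_\alpha$, and Lemma \ref{l:tight}(1) gives a formula $\theta_\alpha$ over $M^-_\alpha$. Its parameters lie in a base at some level below $\alpha$. By Fodor's lemma, $\theta_\alpha$ is one fixed formula $\theta$ for stationarily many $\alpha$.

Taking $\omega$ of these levels, we obtain models $M_k$ and elements $c_k$, for $k<\omega$, with $M_kc_k\subseteq M_{k+1}$. The formula $\theta$ is over $M_0$, and Morley sequences of the $M_k$-coheir $\pp_{ac_k}$ are $\theta$-tight.

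Call a family $(a_\eta:\eta\in\omega^h)$, where $h\le\omega$, \emph{good} if for each $\nu\in\omega^{<h}$ there are elements $d_t$, for $t<\omega$, such that $(a_{\eta_t},d_t)_{t<\omega}$ is $\theta$-tight whenever each $\eta_t$ extends $\nu^\frown t$.

\begin{claim*}
For each finite $h$ there is a good family indexed by $\omega^h$.
\end{claim*}

\begin{claimproof}
By downward induction on $k\le h$, we build a good family $X_k$, indexed by $\omega^{h-k}$, of realizations of $\tp(a/M_k)$. Let $X_h$ consist of $a$. Given $X_{k+1}$, take a Morley sequence $(X^td_t:t<\omega)$ over $M_k$ of the $M_k$-coheir assigned to $X_{k+1}c_k$. Let $X_k$ have $X^t$ above the $t$-th child of the root.

Each $X^t$ is good, being conjugate to $X_{k+1}$ over $M_0$. Every member $a'$ of $X_{k+1}$ satisfies $a'c_k\equiv_{M_k}ac_k$. So by Lemma \ref{l:uniform}, for any choice of $a_t$ from $X^t$, the sequence $(a_t,d_t)$ is a Morley sequence of $\pp_{ac_k}$. This gives the condition at the root.
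\end{claimproof}

By compactness, there is a good family indexed by $\omega^\omega$. For $m\ge2$, consider the shape consisting of $m$ pairs of leaves, lying above $m$ distinct children of one node. Every tuple $(a_{t,s}:t<m,\,s<2)$ of this shape satisfies the formula saying that there are $d_0,\dots,d_{m-1}$ making $(a_{t,s},d_t)_{t<m}$ $\theta$-tight for both values of $s$.

By Fact \ref{f:model}, some family that is tree-indiscernible over $M_0$ has the same property. By hypothesis, it is an indiscernible sequence over $M_0$. By compactness, its terms with indices $\langle t,s,0,0,\dots\rangle$, for $t<\omega$ and $s<2$, contradict Lemma \ref{l:tight}(2).
\end{proof}

\subsection{Neighborhood-width}

The next two lemmas give $(3)\Ra(4)$ and $(5)\Ra(1)$, and so finish the proof of Theorem \ref{thm:height}. They also show that if a monadic expansion of $T$ codes trees, then no larger bounds on the bases and the height would rescue (3).

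\begin{lemma}
If $\mu\ge\kappa$ and $N$ has a $\mu$-decomposition of height at most $\mu^+$, then $N$ has neighborhood-width at most $2^\mu$.
\end{lemma}

\begin{proof}
Order $N$ lexicographically. That is, within each node put the bag first, in any order, followed by the children in their given order. Every node is then convex. Let $F$ be a proper non-empty final segment. The nodes meeting both $F$ and its complement form a chain $\mathcal B$ of size at most $\mu^+$.

For each $U\in\mathcal B$, take the part of its bag lying in $F$, and the union of its children contained in $F$. If $\mathcal B$ has no last node, take also $\bigcap\mathcal B$. These sets partition $F$, and each has width at most $2^\mu$ by Lemma \ref{l:width}.

Given a tuple from $F$, we may replace its subtuple in one part $W$ by any tuple from $W$ of the same type over $N\setminus W$, without changing the type of the whole tuple over $N\setminus F$. Doing this one part at a time shows that $w(F)\le\mu^+\cdot2^\mu=2^\mu$.
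\end{proof}

\begin{lemma}
If a monadic expansion of $T$ codes trees, then the models of $T$ have unbounded neighborhood-width.
\end{lemma}

\begin{proof}
By Fact \ref{f:count}, we may assume that $T$ itself codes trees without parameters. Fix an infinite cardinal $\lambda$, a model $N$ containing a coded copy of $3^{\le\lambda}$, and a linear order $<$ on $N$.

Of any three disjoint non-empty subsets of a linear order, one lies in the convex hull of the union of the other two. Otherwise each would have an element beyond the other two, and two of these would be on the same side. So we can choose a branch $(t_\alpha:\alpha\le\lambda)$ such that the cone at $t_{\alpha+1}$ lies in the convex hull of the cones at its two siblings. For $\alpha<\lambda$, choose $l_\alpha<t_\lambda<r_\alpha$ from the union of these two cones. Each of $t_\beta\tle l_\alpha$ and $t_\beta\tle r_\alpha$ holds exactly when $\beta\le\alpha$.

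Put $F=\{x:x\ge t_\lambda\}$. If $\lambda$ many $t_\alpha$ lie in $F$, then they have distinct types over the $l_\beta$. Otherwise $\lambda$ many $t_\alpha$ lie outside $F$, and the corresponding $r_\alpha$ have distinct types over them. In both cases, $w(F)\ge\lambda$.
\end{proof}

We close by checking that the height in Theorem \ref{thm:height}(3) is optimal for countable theories.

\begin{example}
Let $T$ be the monadically stable theory of equivalence relations $E_q$, for $q\in\Q$, each with infinitely many classes, where for $q<r$ each $E_q$-class splits into infinitely many $E_r$-classes. Fix an $\aleph_0$-decomposition of an $\aleph_1$-saturated model.

Suppose a node $U$ contains an $E_q$-class, and let $q<s<r$. Inside this class, choose an $E_s$-class $Y$ not represented in $D_U$. All elements of $Y$ have the same type over $D_U$. If two $E_r$-equivalent elements of $Y$ were in different children, then any two elements of $Y$ in different children would be $E_r$-equivalent, and $Y$ would be a single $E_r$-class. So some child of $U$ contains an $E_r$-class inside the given $E_q$-class.

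Every countable ordinal embeds in $\Q$, and countable chains of classes have non-empty intersection. Iterating, we find nodes at every countable level.
\end{example}

\end{document}
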